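\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\newcommand{\so}{\mathcal S_0}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\spd}[2]{\langle #1,#2\rangle}

\begin{document}

\title[CMC foliations and volume growth]{CMC foliations of open spacetimes under a volume growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 53C21, 53C42, 53C50}
\keywords{Lorentzian manifold, open spacetimes, CMC foliation, volume growth}

\begin{abstract}
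We study globally hyperbolic spacetimes of dimension $n+1\ge2$ which have mean curvature barriers and timelike Ricci curvature at least $-\Lambda$. Asymptotic conditions at spatial infinity are replaced by a weak bound on the growth of volume. We prove that every value $\tau$ in the range of the barriers with $\tau^2>n\Lambda$ is the mean curvature of exactly one Cauchy hypersurface, and that these hypersurfaces form a foliation. If the metric approaches a Robertson-Walker metric merely in $C^0$, at no particular rate, the leaves approach the Robertson-Walker slices. Under bounded geometry the mean curvature is a smooth time function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foliation by hypersurfaces of constant mean curvature (CMC hypersurfaces) gives a spacetime $N=N^{n+1}$ a time coordinate determined by its geometry alone. For compact Cauchy hypersurfaces the theory is classical. The leaves exist between barriers \cite{G83}, and under the timelike convergence condition the maximum principle yields uniqueness \cite{BF,G83}. If the timelike Ricci curvature is only bounded below by $-\Lambda$, the same is true in the range $\tau^2>n\Lambda$ of the mean curvature $\tau$, see \cite{G06}.

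In the open case Gerhardt \cite{G19} constructed a CMC foliation, for $n\ge3$, when $N$ has barriers and is asymptotic to a Robertson-Walker spacetime
\begin{equation}\label{E:RW}
\hat N=I\times\hat{\mathcal S}_0,\qquad d\hat s^2=-dt^2+a(t)^2\tilde\sigma,\qquad \hat{\mathcal S}_0=\R^n\text{ or }\mathbb H^n,
\end{equation}
whose slices have mean curvature $\hat H=-na'/a$ with $\hat H'>0$. He requires the difference of the metrics and its derivatives to decay like $1/r$, and proves uniqueness among the hypersurfaces which approach a slice at that rate. His energy condition, that $|A|^2+\bar R_{\alpha\beta}\nu^\alpha\nu^\beta\ge0$ on all spacelike hypersurfaces, amounts to $\Lambda=0$, because $A$ may vanish at a given point. Other results on non-compact CMC hypersurfaces concern spacetimes of constant curvature \cite{BSS,Tr}, exact warped products \cite{GV,PR}, or curvature flows under bounds for the curvature tensor and its derivatives \cite{Ta}.

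We show that no model at infinity is needed. Start with a compact set between two barriers, add its causal future and past within this region, and repeat $j$ times. In place of the asymptotic conditions we ask that the resulting volume be $e^{o(j\log j)}$. This condition involves no derivative of the metric. It holds, for instance, if on compact time intervals the metric is uniformly equivalent to a Robertson-Walker metric, so that perturbations which do not decay are admitted. We also allow $\Lambda>0$, and hence the open Friedmann universes with a positive cosmological constant, where $n=3$ and $\hat H^2>3\Lambda$.

The new ingredient is a comparison theorem for non-compact Cauchy hypersurfaces, Theorem~\ref{T:comp}. As in the proofs of the splitting theorem, we consider the sum $w$ of the distances to two hypersurfaces. Its supremum need not be attained, so we use an integral argument. The idea that volume growth can replace compactness comes from Riemannian geometry, cf.\ \cite{Gr,PRS}. Here the operator is the wave operator, but the gradient of $w$ is never timelike, and therefore high powers of a truncation of $w$ are strong subsolutions. We test them with cut-off functions built from further distance functions.

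The barriers are necessary, since the leaves of a foliation are barriers, and the restriction $\tau^2>n\Lambda$ in the comparison theorem is sharp. We have not been able to decide whether the growth condition can be dropped. All metrics are smooth; the statements of \cite{G19} on finite differentiability and on the rate of convergence are not addressed.

With the terminology of Section~\ref{S:2}, where $\T=(H_-,H_+)$ is the range of the barriers, the results are as follows.

\begin{thm}\label{T:1}
Let $N$ satisfy Assumptions~\ref{A:en}, \ref{A:bar} and \ref{A:gr}.
\begin{enumerate}
\item[(i)] For every $\tau\in\T\setminus\{0\}$ there is exactly one Cauchy hypersurface $M_\tau$ of constant mean curvature $\tau$.
\item[(ii)] If $0\notin\T$, the $M_\tau$ foliate $N$. If $0\in\T$, they foliate the complement of the closed region between two, possibly equal, maximal Cauchy hypersurfaces $M_0^\pm$, and this region contains every maximal Cauchy hypersurface.
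\item[(iii)] On the foliated set $\tau$ is a locally Lipschitz time function. It is smooth with timelike gradient if $N$ has bounded geometry.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:2}
Let $N$ satisfy Assumptions~\ref{A:en} and \ref{A:bar} and be $C^0$-asymptotic to $\hat N$. Then for every $\tau\in\T$, zero included, there is exactly one Cauchy hypersurface $M_\tau=\graph u(\tau,\cdot)$ of constant mean curvature $\tau$, and
\begin{equation}
\lim_{r(x)\to\infty}u(\tau,x)=\hat H^{-1}(\tau).
\end{equation}
The $M_\tau$ foliate $N$, and assertion \textup{(iii)} above holds in all of $N$.
\end{thm}

\section{Notations, assumptions and definitions}\label{S:2}

Let $N$ be a smooth, connected, globally hyperbolic spacetime of dimension $n+1$, $n\ge1$. By \cite{BS} we may write $N=I\times\so$, with an open interval $I$ and
\begin{equation}\label{E:split}
d\bar s^2=e^{2\psi}\{-(dx^0)^2+\sigma_{ij}(x^0,x)\,dx^idx^j\},
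\end{equation}
where $x^0$ increases to the future and its level sets are Cauchy hypersurfaces.

Cauchy hypersurfaces are always understood to be smooth and spacelike. Each is the graph of a function $u$ on $\so$ with $|Du|^2=\sigma^{ij}u_iu_j<1$. Conversely, a spacelike graph over $\so$ lying between two Cauchy hypersurfaces is a Cauchy hypersurface, since an inextendible causal curve must cross it and can do so in one direction only. As in \cite{G19}, the second fundamental form $A$ and the mean curvature $H$ refer to the past directed normal $\nu$. Thus $H=-\dv X$ if $X$ is the future directed unit normal of a foliation.

The Lorentzian distance $d(p,q)$ is continuous, and positive exactly when $q\in I^+(p)$. For sets we take the supremum, and $d(\emptyset,\cdot)=0$. If $K$ is compact and $M$ is a Cauchy hypersurface, then $J^\pm(K)\cap J^\mp(M)$ is compact. We write $|E|$ for the volume of $E\subset N$, $\nabla$ for the gradient in $N$, and $\Box=\dv\nabla$. Differential inequalities are meant weakly: $\dv X\le f$ says that
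\begin{equation}
-\int X\phi\le\int f\phi
\end{equation}
for all Lipschitz functions $\phi\ge0$ with compact support, $X\phi$ being the derivative of $\phi$ along $X$. Future directed unit vectors satisfy $\spd XY\le-1$, with equality only if $X=Y$.

\begin{assumption}[Energy condition]\label{A:en}
There is $\Lambda\ge0$ such that
\begin{equation}\label{E:ric}
\bar R_{\alpha\beta}\nu^\alpha\nu^\beta\ge-\Lambda
\end{equation}
for all timelike unit vectors $\nu$. Moreover, $\T=(H_-,H_+)$ is an open interval with $\tau^2>n\Lambda$ for all $\tau\in\T\setminus\{0\}$. If $\Lambda=0$, any interval is allowed.
\end{assumption}

\begin{assumption}[Barriers]\label{A:bar}
There are Cauchy hypersurfaces $\Sigma_k$, $k\in\mathbb Z$, with $\Sigma_k\subset I^-(\Sigma_{k+1})$, such that the slabs
\begin{equation}
S_k=J^+(\Sigma_{-k})\cap J^-(\Sigma_k),\qquad k\ge1,
\end{equation}
cover $N$. The mean curvature of each $\Sigma_k$ ranges in a compact subset of $\T$, and
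\begin{equation}
\lim_{k\to-\infty}\sup_{\Sigma_k}H=H_-,\qquad\lim_{k\to\infty}\inf_{\Sigma_k}H=H_+.
\end{equation}
\end{assumption}

\begin{definition}
Let $S\subset N$ be closed. For compact $K\subset S$ put
\begin{equation}
K^0=K,\qquad K^{j+1}=S\cap\big(J^+(K^j)\cup J^-(K^j)\big).
\end{equation}
We say that $S$ has \emph{moderate growth} if, for every such $K$,
\begin{equation}\label{E:growth}
\liminf_{j\to\infty}\frac{\log(1+|K^j|)}{j\log j}=0.
\end{equation}
Closed subsets inherit this property.
\end{definition}

\begin{assumption}[Growth]\label{A:gr}
For each $k\ge1$ there is $\ell>0$ such that the enlarged slab
\begin{equation}\label{E:slab}
\{p\in N: d(\Sigma_k,p)\le\ell,\ d(p,\Sigma_{-k})\le\ell\}
\end{equation}
has moderate growth.
\end{assumption}

\begin{definition}
Call the sets $[t_1,t_2]\times\so$, $t_i\in I$, strips. Suppose that each barrier lies in a strip, and let $\tilde\sigma$ be a complete metric on $\so$ whose balls have at most exponential volume growth.
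\begin{enumerate}
\item[(a)] $N$ is \emph{uniform} if on every strip $\psi$ is bounded and $\sigma$ is uniformly equivalent to $\tilde\sigma$.
\item[(b)] A uniform $N$ has \emph{bounded geometry} if $\tilde\sigma$ has positive injectivity radius, its curvature is bounded with all derivatives, and all derivatives of $\psi$ and $\sigma$ are bounded on every strip.
\item[(c)] A uniform $N$ is \emph{$C^0$-asymptotic} to the spacetime $\hat N$ in \eqref{E:RW}, where $\hat H'>0$, if outside a compact set $(\so,\tilde\sigma)$ is the exterior of a ball in $\hat{\mathcal S}_0$, with radial distance $r$, and
\begin{equation}
|\psi|+|\sigma-a^2\tilde\sigma|_{\tilde\sigma}\to0\qquad\text{as }r\to\infty,
\end{equation}
uniformly on every strip.
\end{enumerate}
\end{definition}

The smooth spacetimes of \cite{G19} satisfy (b) and (c), with $\Lambda=0$ and $\T=\hat H(I)$, once the barriers have been smoothed.

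\begin{lem}\label{L:unif}
A uniform spacetime satisfies Assumption~\ref{A:gr}.
\end{lem}

\begin{proof}
Considering the lengths of $x^0$-lines, we see that the set \eqref{E:slab} lies in a strip if $\ell$ is small. The causal curves in a strip project to curves of bounded $\tilde\sigma$-length. Hence $K^j$ projects into a ball of radius $c(1+j)$, and $|K^j|\le e^{c(1+j)}$ with another constant $c$.
\end{proof}

\section{$C^0$-estimates}

Up to Corollary~\ref{C:order} we only assume \eqref{E:ric}. Let $h$ denote a maximal solution of
\begin{equation}\label{E:h}
h'=\tfrac1nh^2-\Lambda.
\end{equation}
We need the following form of the d'Alembert comparison theorem, cf.\ \cite{Br,BGMOS}. A proof is included in Section~\ref{S:app}.

\begin{lem}\label{L:dist}
Let $M$ be a Cauchy hypersurface, $E\subset M$ and $v=d(E,\cdot)$. Then $v$ is finite and continuous in $N$. In $\{v>0\}$ it is locally Lipschitz, $Y=-\nabla v$ is a.e.\ a future directed unit vector, and
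\begin{equation}\label{E:divY}
\dv Y\le\frac nv+\sqrt{n\Lambda}.
\end{equation}
If $E=M$ and $H|_M\ge h(0)$, then the values of $v$ belong to the domain of $h$, and $\dv Y\le-h(v)$ in $I^+(M)$.
\end{lem}

For two Cauchy hypersurfaces $M_1$, $M_2$ we set
\begin{equation}
\Omega=I^+(M_1)\cap I^-(M_2),\qquad d_1=d(M_1,\cdot),\qquad d_2=d(\cdot,M_2),\qquad w=d_1+d_2.
\end{equation}
The fields $X_1=-\nabla d_1$ and $X_2=\nabla d_2$ are future directed unit vectors and $\nabla w=X_2-X_1$. Hence, a.e.\ in $\Omega$,
\begin{equation}\label{E:signs}
X_1w\le0\le X_2w,\qquad\spd{\nabla w}{\nabla w}=-2-2\spd{X_1}{X_2}\ge0.
\end{equation}
If $H|_{M_1}\ge h(0)$ and $H|_{M_2}\le h(d_0)$, the lemma and its time dual give
\begin{equation}\label{E:boxw}
\dv X_2\ge-h(d_0-d_2),\qquad\Box w\ge h(d_1)-h(d_0-d_2)\qquad\text{in }\Omega.
\end{equation}

We now come to the main estimate.

\begin{thm}\label{T:comp}
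Let $\tau_1\le\tau_2$ belong to the same component of $\{\tau:\tau^2>n\Lambda\}$, and let $M_1$, $M_2$ be Cauchy hypersurfaces with
\begin{equation}
H|_{M_1}\ge\tau_1,\qquad H|_{M_2}\le\tau_2.
\end{equation}
Suppose that, for $i=1$ or $i=2$ and some $\ell>0$, the set $J^+(M_1)\cap J^-(M_2)\cap\{d_i\le\ell\}$ has moderate growth. Then
\begin{equation}\label{E:comp}
d(M_1,M_2)\le d_0:=\int_{\tau_1}^{\tau_2}\frac{n\,d\tau}{\tau^2-n\Lambda}.
\end{equation}
In particular, $M_2\subset J^-(M_1)$ if $\tau_1=\tau_2$.
\end{thm}

\begin{proof}
Reversing time if necessary, we may take $i=1$. Let $h(0)=\tau_1$. Then $h'>0$ and $h(d_0)=\tau_2$. The domain of $h$ is bounded above if $\tau_1>0$ and bounded below if $\tau_1<0$. By Lemma~\ref{L:dist} one of $d_1$, $d_2$ is therefore bounded, and $D=d(M_1,M_2)$ is finite.

Suppose that $D>d_0$. Then $D=\sup_\Omega w$. Choose $\ell>0$ so small that $6\ell\le D-d_0$ and that
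\begin{equation}
S=J^+(M_1)\cap J^-(M_2)\cap\{d_1\le5\ell\}
\end{equation}
has moderate growth. The sets $K^j$ are formed in $S$ and are compact. All integrals below are taken over subsets of $\Omega$.

(i) \emph{A family of subsolutions.} There is $\mu>0$ with $h'\ge\mu$ on the part of the domain of $h$ that lies in $[-D,D]$. By \eqref{E:boxw} we have $\Box w\ge\mu(w-d_0)\ge\mu\ell$ in $\{w>D-\ell\}$. For an integer $k\ge2$ define
\begin{equation}
f=\ell^{-1}(w-D+\ell)_+\in[0,1],\qquad G=f^k.
\end{equation}
Regard $G$ as a convex increasing function of $w$. For a test function $\phi\ge0$,
\[
-\int\spd{\nabla G}{\nabla\phi}=-\int\spd{\nabla w}{\nabla(G'\phi)}+\int\phi\,G''\spd{\nabla w}{\nabla w},
\]
and the last integral is non-negative by \eqref{E:signs}. Hence
\begin{equation}\label{E:G}
\Box G\ge k\mu G,\qquad X_1G\le0\le X_2G.
\end{equation}
The constants $c_1,c_2,c_3$ below depend neither on $k$ nor on $K$.

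(ii) \emph{Cut-off functions.} Put $s=D-d_2$. Then $X_2s=1$, and $Ys\ge1$ for every future directed unit vector $Y$. Furthermore,
\begin{equation}\label{E:s}
d_1\le s\quad\text{in }\Omega,\qquad d_1>s-\ell\quad\text{in }\{G>0\}.
\end{equation}
Let $\chi=\chi(s)$ be Lipschitz and non-increasing, with $\chi=1$ for $s\le4\ell$ and $\chi=0$ for $s\ge5\ell$. The set $\{d_1\ge\ell/2,\ s\le5\ell\}$ is closed in $N$ and contained in $\Omega\cap S$. Each of our test functions will be supported in its intersection with some $K^j$.

For compact $K\subset S$ define
\begin{equation}
B_K=J^-(K)\cap M_1\subset K^1,\qquad v_K=d(M_1\setminus B_K,\cdot),\qquad v_K^*=d(B_K,\cdot).
\end{equation}
Both functions are at most $d_1$. A point of $K$ can be reached from $M_1$ only through $B_K$, and a point of $S\setminus K^2$ cannot be reached from $B_K$. Therefore
\begin{equation}\label{E:v}
v_K=0,\ v^*_K=d_1\quad\text{on }K,\qquad v_K=d_1,\ v^*_K=0\quad\text{on }S\setminus K^2.
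\end{equation}
We shall estimate the growth of
\begin{equation}
m(K)=\int_{K\cap\{s\ge3\ell\}}G\chi.
\end{equation}

(iii) We claim that
\begin{equation}\label{E:step1}
k\,m(K)\le c_1\int_{K^4\cap\{d_1\ge\ell\}}G\chi.
\end{equation}
Write $v=v_K$, $Y=-\nabla v$ and $q(t)=\frac12(t-\ell)_+^2$, and test \eqref{E:G} with
\[
\phi=\big(q(d_1)-q(v)\big)\chi\ge0,
\]
which is supported in $K^2$. Since $\nabla s=-X_2$,
\begin{equation}\label{E:test}
-\spd{\nabla G}{\nabla\phi}=\chi\{q'(d_1)X_1G-q'(v)YG\}+\big(q(d_1)-q(v)\big)\chi'X_2G.
\end{equation}
The last term is non-positive. To separate the two terms in braces we introduce
\[
\zeta=\min\{1,\tfrac2\ell(d_1-v_{K^2})\}.
\]
This function is locally Lipschitz in $\{d_1>\ell/2\}$, because $v_{K^2}>0$ wherever $d_1>\ell/2$ and $\zeta<1$. It satisfies $X_1\zeta\le0$, because $X_1d_1=1\le X_1v_{K^2}$. By \eqref{E:v}, $\zeta=1$ on $K^2\cap\{d_1\ge\ell\}$ and $\zeta=0$ on $S\setminus K^4$.

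Consider the set $\{d_1\ge\ell,\ \chi>0\}$. On its part where $\zeta<1$ we have $v=d_1$, hence $Y=X_1$ a.e. This has two consequences. First, the braces in \eqref{E:test} may be multiplied by $\zeta$ without changing the expression. Secondly, $Y\zeta\le0$ a.e.\ in $\{v\ge\ell,\ \chi>0\}$, since $\nabla\zeta=0$ a.e.\ in $\{\zeta=1\}$. We now discard the term containing $X_1G\le0$ and use \eqref{E:divY}, $Y\chi\le0$ and $Yv=1$:
\begin{equation}
\begin{aligned}
k\mu\int G\phi&\le-\int\zeta\chi q'(v)\,YG\\
&=-\int Y\big(G\zeta\chi q'(v)\big)+\int G\,Y\big(\zeta\chi q'(v)\big)\\
&\le\int_{\{v\ge\ell\}}G\zeta\chi\Big\{q'(v)\Big(\frac nv+\sqrt{n\Lambda}\Big)+1\Big\}\\
&\le\big(n+1+4\ell\sqrt{n\Lambda}\big)\int_{K^4\cap\{d_1\ge\ell\}}G\chi.
\end{aligned}
\end{equation}
On $K\cap\{s\ge3\ell,\ G>0\}$ we have $v=0$ and $d_1\ge2\ell$, so that $\phi\ge\frac12\ell^2\chi$. This proves \eqref{E:step1}.

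(iv) Next we show that
\begin{equation}\label{E:step2}
\int_{K\cap\{d_1\ge\ell\}}G\chi\le c_2\,m(K^2).
\end{equation}
Let
\[
\zeta^*=\min\{1,(\tfrac2\ell v_K^*-1)_+\},\qquad\omega(s)=e^{\tau_2s}\big(\min\{s,12\ell-3s\}\big)_+.
\]
Then $X_2\zeta^*\ge0$, $\zeta^*=1$ on $K\cap\{d_1\ge\ell\}$, and $\zeta^*=0$ on $S\setminus K^2$. From \eqref{E:boxw} we know $\dv X_2\ge-\tau_2$. Testing this with $G\zeta^*\omega(s)$, and using $X_2G\ge0$, we obtain $\int G\zeta^*(\omega'-\tau_2\omega)\le0$, that is,
\begin{equation}
\int_{\{s<3\ell\}}G\zeta^*e^{\tau_2s}\le3\int_{\{3\ell<s<4\ell\}}G\zeta^*e^{\tau_2s}.
\end{equation}
Hence \eqref{E:step2} holds with $c_2=1+3e^{4\ell|\tau_2|}$.

(v) Applying \eqref{E:step2} to $K^4$ and combining it with \eqref{E:step1}, we find
\begin{equation}\label{E:iter}
m(K^6)\ge c_3k\,m(K),\qquad c_3>0,
\end{equation}
for every compact $K\subset S$.

Pick a point of $\Omega$ with $w>D-\ell/2$ and join it to $M_1$ and to $M_2$ by maximal geodesics. Along the resulting broken geodesic $w>D-\ell/2$, and $s$ runs from a value below $\ell/2$ to $D$. So there is a compact set $K\subset\Omega\cap S$ of positive volume on which $f\ge\frac12$ and $3\ell\le s\le4\ell$. It does not depend on $k$, and $m(K)\ge2^{-k}|K|$. Iterate \eqref{E:iter} $j$ times and choose $k=j$. Since $G\chi\le1$,
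\begin{equation}
|K^{6j}|\ge m(K^{6j})\ge\Big(\frac{c_3j}2\Big)^j|K|\qquad\forall\,j\ge2.
\end{equation}
The lower limit in \eqref{E:growth} is therefore at least $\frac16$, a contradiction.
\end{proof}

\begin{rem}
Equality holds in \eqref{E:comp} for the slices of $-dt^2+\sinh^2t\,\tilde\sigma$ over $\mathbb H^n$, where $\Lambda=n$. All slices of $-dt^2+e^{2t}\tilde\sigma$ over $\R^n$ have $H=-n$, again with $\Lambda=n$. Thus the last assertion of the theorem fails for $\tau^2=n\Lambda$.
\end{rem}

From now on Assumptions~\ref{A:en}, \ref{A:bar} and \ref{A:gr} are in force. By Lemma~\ref{L:unif} this includes the situation of Theorem~\ref{T:2}.

\begin{cor}\label{C:order}
The Cauchy hypersurfaces whose mean curvature ranges in a given compact subset of $\T$ all lie in one slab $S_k$. If $M$ and $M'$ are two of them and $H|_{M'}\le\tau\le H|_M$ for some $\tau\ne0$, then $M'\subset J^-(M)$.
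\end{cor}

\begin{proof}
For large $k$, depending only on the compact set, a non-zero value in $\T$ separates $H|_M$ from $H|_{\Sigma_k}$. Theorem~\ref{T:comp} with $M_1=\Sigma_k$, $M_2=M$ and $i=1$ applies, by Assumption~\ref{A:gr}, and gives $M\subset J^-(\Sigma_k)$. In the same way, with $i=2$, we get $M\subset J^+(\Sigma_{-k})$. Since $S_k$ has moderate growth, the theorem then applies to $M_1=M$ and $M_2=M'$.
\end{proof}

\section{Gradient estimates}

The following interior estimate is essentially due to Bartnik \cite{Ba}. We prove the version we need.

\begin{lem}\label{L:grad}
Let $\vt$ be smooth with timelike gradient near a compact set $C\subset N$, and let $\eta$ be the future directed unit normal of its level sets. Let $M$ be a spacelike hypersurface of constant mean curvature $\tau$ such that $M\cap\{\vt\ge0\}$ is a compact subset of $C$. Then $\tilde v=\spd\eta\nu$ satisfies
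\begin{equation}
\tilde v\,\vt^m\le2(\sup_C\vt)^m\qquad\text{on }M\cap\{\vt>0\}.
\end{equation}
The exponent $m$ depends only on $n$ and on bounds in $C$ for $|\tau|$, $\vt$ and its first three derivatives, $|\spd{\nabla\vt}{\nabla\vt}|^{-1}$, and the Ricci tensor, measured with $\bar g+2\eta\otimes\eta$.
\end{lem}

\begin{proof}
Let $D$ and $\Delta$ refer to the induced metric, and let $\kappa$ be the largest absolute value of a principal curvature. Differentiating $\tilde v$ with the help of the Weingarten and Codazzi equations, cf.\ \cite[Lemma 4.2]{G19}, gives
\begin{equation}
|D\tilde v|\le\kappa\tilde v+c\tilde v^2,\qquad\Delta\tilde v\ge|A|^2\tilde v-c|A|\tilde v^2-c\tilde v^3.
\end{equation}
By the Schwarz inequality $|A|^2\ge(1+\frac1n)\kappa^2-\tau^2$, and hence
\begin{equation}
\Delta\log\tilde v\ge\tfrac1{2n}|D\log\tilde v|^2-c\tilde v^2.
\end{equation}
We also have $|\Delta\vt|\le c\tilde v^2$ and $|D\vt|^2\ge c^{-1}(\tilde v^2-1)$. At a maximum of $\tilde v\vt^m$ in $\{\vt>0\}$ there holds $D\log\tilde v=-mD\vt/\vt$, so that
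\begin{equation}
0\ge\Big(\frac{m^2}{2n}-m\Big)\frac{|D\vt|^2}{\vt^2}-c\Big(1+\frac m\vt\Big)\tilde v^2.
\end{equation}
Multiplying by $\vt^2$ we conclude that $\tilde v\le2$ at this point if $m$ is large.
\end{proof}

\begin{cor}\label{C:cpt}
Let the open sets $O_i$ exhaust $\so$, and let $\graph u_i$ be spacelike graphs over $O_i$ of constant mean curvature $\tau_i\to\tau$, contained in a fixed slab $S_k$. Then a subsequence converges in $C^\infty_{\rm loc}$ to a Cauchy hypersurface of mean curvature $\tau$.
\end{cor}

\begin{proof}
Given $p\in S_k$, choose $p'\in I^-(p)$. The spacetime $I^+(p')$ is globally hyperbolic. By \cite{BS} it carries a smooth function $\vt$ onto $\R$, increasing to the future, with timelike gradient and Cauchy level sets. We normalize $\vt(p)=1$.

The set $\{\vt\ge0\}$ is closed in $N$. Indeed, suppose that points $p_i$ in it converge to $z\in\partial I^+(p')$. A future directed timelike curve issuing from $z$ is past inextendible in $I^+(p')$, so it contains a point $z'$ with $\vt(z')<0$. But $z'\in I^+(p_i)$ for large $i$, which is impossible.

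Hence $C=\{\vt\ge0\}\cap J^-(\Sigma_k)$ is compact, and for large $i$ Lemma~\ref{L:grad} bounds the normals of the graphs near $p$. By a covering argument $|Du_i|$ stays away from $1$ on compact subsets of $\so$. The equations are then locally uniformly elliptic, and the interior $C^{1,\alpha}$ and Schauder estimates \cite[Chapters 6 and 13]{GT} yield a convergent subsequence. The limit is a spacelike graph in $S_k$, hence a Cauchy hypersurface.
\end{proof}

\section{Existence of CMC Cauchy hypersurfaces}

We reduce the problem to the spatially compact case, where the following is known \cite[Theorem 2.2]{G00}. Suppose that a globally hyperbolic spacetime with compact Cauchy hypersurface contains spacelike graphs of functions $u_-<u_+$, and that $f$ is a smooth function with $H\le f$ on $\graph u_-$ and $H\ge f$ on $\graph u_+$. Then there is a spacelike graph between them with $H=f$.

\begin{thm}\label{T:ex}
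For every $\tau\in\T$ there is a Cauchy hypersurface of constant mean curvature $\tau$. It is unique if $\tau\ne0$.
\end{thm}

\begin{proof}
Uniqueness follows from Corollary~\ref{C:order}. Choose $k$ such that $H<\tau$ on $\Sigma_{-k}=\graph u_-$ and $H>\tau$ on $\Sigma_k=\graph u_+$. We may assume that $\so$ is not compact.

Let $O\Subset O'\Subset\so$ be open, and let $\tilde{\mathcal S}$ be the double of a compact connected smooth domain which contains $\bar O'$ in its interior. Extend $\psi$, $\sigma$ and $u_-<u_+$ smoothly from $O'$ to $\tilde{\mathcal S}$. Then multiply $\sigma$ by a function on $\tilde{\mathcal S}$ which is at least $1$, equals $1$ near $\bar O$, and is so large outside $O'$ that both graphs are spacelike. With the metric \eqref{E:split}, $I\times\tilde{\mathcal S}$ is globally hyperbolic.

Let $f_1$ be a smooth function which agrees with $H$ on both graphs. Let $\theta$ be a cut-off function on $\tilde{\mathcal S}$, equal to $1$ on $O$ and supported where the data are unchanged. Then $f=\theta\tau+(1-\theta)f_1$ satisfies the barrier inequalities. The solution of $H=f$, restricted to $O$, is a smooth spacelike graph in $S_k\subset N$ of mean curvature $\tau$. Now let $O$ exhaust $\so$ and apply Corollary~\ref{C:cpt}.
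\end{proof}

\section{Behaviour of the solutions at spatial infinity}

In this section $N$ is $C^0$-asymptotic to $\hat N$. The mean curvatures with respect to the two metrics need not be close, so we compare areas instead.

\begin{lem}\label{L:asym}
Let $M=\graph u$ be a Cauchy hypersurface of constant mean curvature $\tau\in\T$. Then $u$ has a limit $t_\tau\in I$ as $r\to\infty$, and $\hat H(t_\tau)=\tau$.
\end{lem}

\begin{proof}
By Corollary~\ref{C:order}, $M$ lies in a strip. Let $t^*=\limsup u$ and $t_*=\liminf u$. We show $\hat H(t^*)\le\tau$. Reversing time then gives $\hat H(t_*)\ge\tau$, and the lemma follows from $\hat H'>0$.

Assume that $\hat H(t^*)\ge\tau+2\delta$ with $\delta>0$, and choose $x_i\to\infty$ with $u(x_i)\to t^*$. Let $\rho_i$ be the $\tilde\sigma$-distance from $x_i$. Over the ball $\{\rho_i<1\}$ define
\begin{equation}
\beta=x^0-t^*+\e-3\e\rho_i^2,\qquad R=\{\beta>0,\ x^0<u\}.
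\end{equation}
For large $i$ we have $u<t^*+\e$ on the ball, so that $\rho_i^2<\frac23$ and $|x^0-t^*|<\e$ in $R$. Quantities of $\hat N$ carry a hat. Fix $\e>0$, independent of $i$, so small that $\hat X=-\hat\nabla\beta/|\hat\nabla\beta|$ is a uniformly timelike unit field with $\widehat{\dv}\,\hat X\le-\tau-\delta$ in $R$. Here $|\cdot|$ is the Lorentzian length. Below, $o(1)$ refers to $i\to\infty$, and all areas and volumes are bounded.

Since $\tau^2\ge n\Lambda$, the solution of \eqref{E:h} with $h(0)=\tau$ is non-decreasing. Hence $X=\nabla d(\cdot,M)$ satisfies $\dv X\ge-\tau$ in $I^-(M)$. Test this with
\[
\beta_+\min\{1,(d(\cdot,M)/\e'-1)_+\}
\]
and let $\e'\to0$. Near a compact part of $M$ the distance is a Gaussian coordinate, and $X\beta\ge|\nabla\beta|$, so we obtain
\begin{equation}\label{E:area1}
\int_M\beta_+\,dA\ge\int_R(|\nabla\beta|-\tau\beta)\,dV.
\end{equation}

The flux density of $\hat X$ through $M$, with respect to the volume form of $\hat N$, is
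\[
\frac{d\hat V}{dV}\spd{\hat X}\nu\,dA\ge\frac{d\hat V}{dV}|\hat X|\,dA=(1-o(1))\,dA,
\]
where the product and the length are taken in $N$. The divergence theorem for $\beta\hat X$ in $\hat N$ therefore gives
\begin{equation}\label{E:area2}
(1-o(1))\int_M\beta_+\,dA\le\int_R\big(|\hat\nabla\beta|-(\tau+\delta)\beta\big)\,d\hat V.
\end{equation}
From \eqref{E:area1} and \eqref{E:area2} we infer $\delta\int_R\beta\,d\hat V\le o(1)$. But $u$ is uniformly Lipschitz, being spacelike, and $u(x_i)\to t^*$. Thus $R$ contains a set of fixed volume on which $\beta\ge\e/4$, a contradiction.
\end{proof}

\begin{lem}\label{L:max}
If $0\in\T$, there is only one maximal Cauchy hypersurface.
\end{lem}

\begin{proof}
Here $\Lambda=0$. Let $M_i=\graph u_i$, $i=1,2$, be maximal. By \eqref{E:boxw} with $h\equiv0$ we have $\Box w\ge0$ in $\Omega$. Both $u_i$ have the same limit by Lemma~\ref{L:asym}, and causal curves in a strip have projections of bounded length. Hence $w\to0$ at spatial infinity in $\Omega$.

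We may therefore use the test function $(w-\e)_+\chi(d_1)\chi(d_2)$, where $\e>0$ and $\chi\ge0$ is Lipschitz, non-decreasing and zero near $0$. By \eqref{E:signs} the terms containing $\chi'$ have the favourable sign, and
\begin{equation}
\int_{\{w>\e\}}\chi(d_1)\chi(d_2)\spd{\nabla w}{\nabla w}\le0.
\end{equation}
It follows that $X_1=X_2$ a.e., so $w$ is locally constant in $\Omega$.

Define $\bar w(x)=w(\frac12(u_1+u_2)(x),x)$ where $u_1<u_2$, and $\bar w=0$ elsewhere. This function is continuous, locally constant where it is positive, and tends to zero at infinity. Since $\so$ is connected and not compact, $\bar w\equiv0$. Thus $u_2\le u_1$, and by symmetry $u_1=u_2$.
\end{proof}

\section{The CMC foliation}

We return to the general case and write $M_\tau=\graph u(\tau,\cdot)$ for $\tau\in\T\setminus\{0\}$. By Corollary~\ref{C:order}, $u$ is non-decreasing in $\tau$. By Corollary~\ref{C:cpt} and uniqueness, it is continuous in $\tau$ with values in $C^\infty_{\rm loc}(\so)$.

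If $0\in\T$, the monotone limits as $\tau\to0^\pm$ are maximal Cauchy hypersurfaces $M_0^\pm$. Every maximal Cauchy hypersurface lies between $M_{-\e}$ and $M_\e$ for all small $\e>0$, hence between $M_0^-$ and $M_0^+$. In the situation of Theorem~\ref{T:2} these two coincide, by Lemma~\ref{L:max}, and $u$ is defined and continuous for all $\tau\in\T$.

\begin{lem}\label{L:lip}
For $\tau<\tau'$ in a compact subset of $\T$ and $x$ in a compact subset of $\so$ there is $c_0>0$ such that
\begin{equation}\label{E:lip}
u(\tau',x)-u(\tau,x)\ge c_0(\tau'-\tau).
\end{equation}
\end{lem}

\begin{proof}
In a coordinate ball $\{|x|\le\rho\}$ the mean curvature of a graph has the form $-a^{ij}(x,u,Du)u_{ij}+b(x,u,Du)$. By Corollary~\ref{C:cpt} the graphs in question are uniformly spacelike there and bounded in $C^2$. Hence $z=u(\tau',\cdot)-u(\tau,\cdot)\ge0$ satisfies
\begin{equation}
\tau'-\tau\le-a^{ij}z_{ij}+c|Dz|+cz,
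\end{equation}
with bounded positive definite $a^{ij}$. If $z-\e(\tau'-\tau)(\rho^2-|x|^2)$ had a negative minimum, it would be attained in the interior, and there the right-hand side would be at most $c\e(\tau'-\tau)$. This is impossible for small $\e$, and \eqref{E:lip} follows by covering.
\end{proof}

\begin{thm}\label{T:fol}
The $M_\tau$ foliate the sets described in Theorems~\ref{T:1} and \ref{T:2}, and $\tau$ is a locally Lipschitz time function there.
\end{thm}

\begin{proof}
The hypersurfaces are disjoint by \eqref{E:lip}. Let $(t,x)\in S_k$. For $\tau$ near $H_+$ we have $\tau\ge\sup_{\Sigma_k}H$, and Corollary~\ref{C:order} gives $u(\tau,x)\ge t$. Likewise $u(\tau,x)\le t$ for $\tau$ near $H_-$. By the intermediate value theorem $(t,x)$ lies on some $M_\tau$, unless $0\in\T$ and the point lies between $M_0^-$ and $M_0^+$.

If $(t,x)\in M_\tau$ and $(t',x')\in M_{\tau'}$ are nearby points, then
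\begin{equation}
c_0|\tau-\tau'|\le|u(\tau,x)-u(\tau',x)|\le|t-t'|+c|x-x'|.
\end{equation}
Finally, $\tau$ increases strictly along future directed causal curves, since the leaves are ordered spacelike Cauchy hypersurfaces.
\end{proof}

\section{The mean curvature is a smooth time function}

The next result completes the proofs of Theorems~\ref{T:1} and \ref{T:2}.

\begin{thm}
Let $N$ have bounded geometry, and let $\tau_0\in\T$. If $\tau_0=0$, assume also that $N$ is $C^0$-asymptotic to $\hat N$. Then $u$ is smooth in $(\tau,x)$ for $\tau$ near $\tau_0$, and the function $\tau$ is smooth with timelike gradient near $M_{\tau_0}$.
\end{thm}

\begin{proof}
The leaf $M=M_{\tau_0}=\graph u_0$ lies in a strip $[t_1,t_2]\times\so$. Mollifying a distance function gives a smooth proper function $\rho\ge0$ on $\so$ whose derivatives of positive order are bounded. Apply Lemma~\ref{L:grad} to
\[
\vt=x^0-t_1+1-\e\rho,
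\]
with $C$ the part of the strip where $\vt\ge0$. The constants are uniform for small $\e$. Letting $\e\to0$ we see that $\tilde v=(1-|Du_0|^2)^{-1/2}$ is bounded. By the interior elliptic estimates all derivatives of $u_0$ are bounded, and $M$ has bounded geometry.

Let $C_b^{k,\alpha}$ be the spaces of functions on $\so$ with uniformly bounded local H\"older norms. The mean curvature operator maps a neighbourhood of $u_0$ in $C_b^{k+2,\alpha}$ smoothly into $C_b^{k,\alpha}$. Since $H$ is constant on $M$, its derivative at $u_0$ is $z\mapsto L(e^\psi\tilde vz)$, where
\begin{equation}
L=-\Delta+V,\qquad V=|A|^2+\bar R_{\alpha\beta}\nu^\alpha\nu^\beta\ge\tfrac1n\tau_0^2-\Lambda\ge0.
\end{equation}
If $\tau_0\ne0$, then $\inf V>0$. If $\tau_0=0$, then by Lemma~\ref{L:asym} and interpolation the metric and $u_0$ converge at infinity together with their derivatives. Hence $V$ tends to $\hat H'(\hat H^{-1}(0))>0$. In both cases $V+\chi\ge c_0>0$ for some smooth $\chi\ge0$ with compact support.

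The operator $L+\chi:C_b^{k+2,\alpha}\to C_b^{k,\alpha}$ is an isomorphism. It is injective by the Omori-Yau maximum principle. It is surjective because the Dirichlet problems with right-hand side $f$ on an exhaustion have solutions bounded by $c_0^{-1}\sup|f|$, to which the Schauder estimates apply. Multiplication by $\chi$ is compact, so $L$ is a Fredholm operator of index zero.

Suppose that $L\phi=0$ and $\sup\phi>0$. Along an Omori-Yau sequence for $\phi$ we have $V\to0$, so the sequence stays in a compact set and the supremum is attained. Then $\phi$ is constant by the strong maximum principle, and $V\equiv0$, a contradiction. Thus $L$ is an isomorphism.

The implicit function theorem now provides a smooth curve in $C_b^{k+2,\alpha}$ of spacelike graphs with mean curvature $\tau$ near $\tau_0$. They lie in a strip, so they are Cauchy hypersurfaces, and by uniqueness they are the $M_\tau$. As $k$ is arbitrary, $u$ is smooth. By \eqref{E:lip} we have $\partial u/\partial\tau>0$, so $(\tau,x)\mapsto(u(\tau,x),x)$ is a local diffeomorphism. Hence $\tau$ is smooth, and its gradient is a non-zero normal of the leaves.
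\end{proof}

\section{Appendix: Weak inequalities for distance functions}\label{S:app}

\begin{proof}[Proof of Lemma~\ref{L:dist}]
We may assume that $E$ is closed. Locally, $v$ is the maximum of the continuous functions $d(p,\cdot)$ over a compact set of points $p\in E$. So $v$ is finite and continuous, and each $z$ with $v(z)>0$ is the endpoint of a maximal unit speed geodesic $\gamma:[0,v(z)]\to N$ starting in $E$. The function $d$ is locally semiconvex in $\{d>0\}$, see \cite{Mc}, and near $z$ only points $p$ with $d(p,z)\ge v(z)/2$ compete. Hence $v$ is locally semiconvex in $\{v>0\}$. In particular, it is locally Lipschitz and twice differentiable a.e.

Let $v$ be twice differentiable at $z$. For small $\e>0$ the function $\e+d(\gamma(\e),\cdot)$ is smooth near $z$ and touches $v$ from below at $z$. Thus $Y=\dot\gamma$ at $z$. The mean curvature of the level sets of a smooth distance function satisfies
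\begin{equation}\label{E:ray}
\dot H=|A|^2+\bar R_{\alpha\beta}\dot\gamma^\alpha\dot\gamma^\beta\ge\tfrac1nH^2-\Lambda.
\end{equation}
For the distance $t$ from a point this gives $H\ge-n/t-\sqrt{n\Lambda}$. Since $\bar g^{\alpha\beta}+Y^\alpha Y^\beta$ is positive semidefinite, we conclude, letting $\e\to0$, that
\begin{equation}\label{E:ae}
Q:=(\bar g^{\alpha\beta}+Y^\alpha Y^\beta)v_{\alpha\beta}\ge-\frac nv-\sqrt{n\Lambda}\qquad\text{a.e.}
\end{equation}

Now let $E=M$ and $H|_M\ge h(0)$. Then $\gamma$ is normal to $M$ and has no focal point before $z$. By Sard's theorem, almost no $z$ is a focal point. For the remaining $z$ the Gaussian time coordinate of $M$ along $\gamma$ is a smooth function near $z$ which touches $v$ from below. By \eqref{E:ray}, $h$ exists on $[0,v(z)]$ and $Q\ge h(v)$ at $z$. Since $v$ is continuous and has no positive local maximum, all its values lie in the domain of $h$.

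It remains to show that $\int Y\phi\ge\int Q\phi$ for test functions $\phi\ge0$. We use the ellipticity argument of \cite{BGMOS}. By a partition of unity we may work in a small chart, in which $dv$ ranges in a compact convex set of timelike covectors. The mollifications $v_\e$ then have uniformly timelike gradients, and $Y_\e=-\nabla v_\e/|\nabla v_\e|$ converges to $Y$ boundedly and a.e. Moreover,
\begin{equation}
-\dv Y_\e=|\nabla v_\e|^{-1}(\bar g^{\alpha\beta}+Y_\e^\alpha Y_\e^\beta)(v_\e)_{\alpha\beta}.
\end{equation}
By semiconvexity the right-hand side is uniformly bounded below, and it converges a.e.\ to $Q$. Fatou's lemma gives
\[
\int Y\phi=\lim_{\e\to0}\int(-\dv Y_\e)\phi\ge\int Q\phi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R.~Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{BS} A.~N. Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

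\bibitem{BSS} F.~Bonsante, A.~Seppi and P.~Smillie, \emph{Complete CMC hypersurfaces in Minkowski $(n+1)$-space}, arXiv:1912.05477.

\bibitem{Br} M.~Braun, \emph{Exact d'Alembertian for Lorentz distance functions}, arXiv:2408.16525.

\bibitem{BGMOS} M.~Braun, N.~Gigli, R.~J. McCann, A.~Ohanyan and C.~S\"amann, \emph{An elliptic proof of the splitting theorems from Lorentzian geometry}, arXiv:2410.12632.

\bibitem{BF} D.~Brill and F.~Flaherty, \emph{Isolated maximal surfaces in spacetime}, Comm. Math. Phys. \textbf{50} (1976), 157--165.

\bibitem{GV} G.~Gentile and B.~Vertman, \emph{Prescribed mean curvature flow of non-compact space-like Cauchy hypersurfaces}, arXiv:2202.02424.

\bibitem{G83} C.~Gerhardt, \emph{H-surfaces in Lorentzian manifolds}, Comm. Math. Phys. \textbf{89} (1983), 523--553.

\bibitem{G00} C.~Gerhardt, \emph{Hypersurfaces of prescribed mean curvature in Lorentzian manifolds}, Math. Z. \textbf{235} (2000), 83--97.

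\bibitem{G06} C.~Gerhardt, \emph{On the CMC foliation of future ends of a spacetime}, Pacific J. Math. \textbf{226} (2006), 297--308.

\bibitem{G19} C.~Gerhardt, \emph{CMC foliations of open spacetimes asymptotic to open Robertson-Walker spacetimes}, Pure Appl. Math. Q. \textbf{17} (2021), 269--347. Our references are to the preprint arXiv:1902.02853 of February 2019.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gr} A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{Mc} R.~J. McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. \textbf{8} (2020), 609--681.

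\bibitem{PR} J.~A.~S. Pelegr\'in and M.~Rigoli, \emph{Constant mean curvature spacelike hypersurfaces in spatially open GRW spacetimes}, arXiv:2107.13906.

\bibitem{PRS} S.~Pigola, M.~Rigoli and A.~G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no.~822.

\bibitem{Ta} L.-F. Tam, \emph{Prescribed mean curvature flow for noncompact hypersurfaces in Lorentz manifolds}, arXiv:2406.04667.

\bibitem{Tr} E.~Trebeschi, \emph{Constant mean curvature hypersurfaces in Anti-de Sitter space}, arXiv:2308.12167.

\end{thebibliography}

\end{document}
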